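\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\mc}{\mathcal}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Mod}{\operatorname{Mod-}}
\newcommand{\sq}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Lifting closed subcategories by subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck category, quotient category, closed subcategory,
section functor, noncommutative geometry}
\subjclass[2020]{Primary: 18E10, 18E35. Secondary: 14A22.}

\begin{abstract}
Let $Y$ be a localizing subcategory of a Grothendieck category $X$ with exact
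products. Rogalski proved that the closed subcategories of $X/Y$ are in
bijection with certain closed subcategories of $X$, called $Y$-closed. We give a
short proof, in which a closed subcategory of $X/Y$ is lifted by applying the
section functor and taking subquotients. The argument needs only formal
properties of the quotient and section functors, and does not pass through
weakly closed subcategories. We also prove directly his description of closed
subcategories by ideals in a set of projective generators, without assuming the
generators compact.
\end{abstract}

\maketitle

\section{Introduction}

A closed subscheme of a scheme $S$ is visible in the category $\Qcoh S$ as the
collection of sheaves annihilated by its ideal. This suggests a definition for
noncommutative geometry, where $\Qcoh S$ is replaced by an arbitrary
Grothendieck category $X$. One calls a full subcategory of $X$ \emph{weakly
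closed} when subquotients and direct sums of its objects remain in it, and
\emph{closed} when products do as well. Smith showed that for a quasi-projective
scheme over a field this gives back exactly the closed subschemes
\cite[Theorem 4.1]{Smi02}. Rosenberg showed that for the module category of a
ring it gives back the two-sided ideals \cite[Proposition 6.4.1]{Ros95}.

The noncommutative projective schemes of Artin and Zhang \cite{AZ94} are
quotients $X/Y$, where $X$ is a category of graded modules and so has projective
generators. To find the closed subcategories of such a quotient, one needs to
know those of $X$, and then to know how they behave on passing to $X/Y$. Rogalski
settled both questions in \cite{Rog24}. The purpose of this note is to give
simpler proofs of his two theorems, above all of the second, which is the main
result of that paper.

The first question is answered by a version of Rosenberg's theorem. It appears
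as \cite[Theorem 1.1]{Rog24} with the extra assumption that the generators are
compact.

\begin{theorem}[Theorem~\ref{thm:ideals}]
\label{thm:main1}
Suppose that the Grothendieck category $X$ has a small set $\{O_\alpha\}$ of
projective generators. Call a family of subobjects $J_\alpha \subseteq O_\alpha$
an \emph{ideal} if every morphism $O_\alpha \to O_\beta$ carries $J_\alpha$ into
$J_\beta$. Sending an ideal to the subcategory generated by the objects
$O_\alpha/J_\alpha$ is a bijection from ideals to closed subcategories of $X$.
\end{theorem}

For the second question, let $Y$ be a localizing subcategory of $X$, with
quotient functor $\pi: X \to X/Y$ and section functor $\omega: X/Y \to X$. In the
terminology of \cite{Rog24}, a subcategory $Z$ of $X$ is \emph{$Y$-essentially
stable} if $\omega\pi(Z) \subseteq Z$, and \emph{$Y$-torsionfree generated} if it
is generated by those of its objects that have no nonzero subobject in $Y$. A
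closed subcategory with both properties is \emph{$Y$-closed}.

\begin{theorem}[Theorem~\ref{thm:quotient}; {\cite[Theorem 1.2]{Rog24}}]
\label{thm:main2}
Assume that products are exact in $X$.
\begin{enumerate}
\item The image $\pi(Z)$ of a $Y$-essentially stable closed subcategory $Z$ of
$X$ is closed in $X/Y$.
\item For a closed subcategory $\mc{Z}$ of $X/Y$, the $Y$-torsionfree objects
$M \in X$ with $\pi M \in \mc{Z}$ generate a $Y$-closed subcategory of $X$.
\item These constructions are inverse bijections between the $Y$-closed
subcategories of $X$ and the closed subcategories of $X/Y$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one. It first develops
several operations on weakly closed subcategories, uses them to prove a bijection
in the weakly closed setting, and then restricts that bijection. We work instead
with
\[
\sq{\omega(\mc{Z})} =
\{\text{subquotients of the objects } \omega N, \text{ for } N \in \mc{Z}\}.
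\]
This category is closed under subquotients by construction, and under products
because $\omega$ preserves them. Its image under $\pi$ is $\mc{Z}$, because $\pi$
is exact and $\pi\omega \cong \operatorname{id}$. Moreover, the two conditions
that make a closed subcategory $Z$ into a $Y$-closed one supply the two inclusions
in the single equation $Z = \sq{\omega\pi(Z)}$.

The ingredients have a history. Subquotients of direct images were used by Smith
to describe the weak closure of a weakly open subspace \cite{Smi01}. As Rogalski
points out, Smith's work on weak closures \cite[Proposition 7.10]{Smi02} already
anticipates the weakly closed bijection. Building a closed class from products,
subobjects and quotients is the pattern of Birkhoff's theorem on varieties
\cite{Bir35}. The use of exact products, and of the fact that $\omega$ preserves
products, is common to our proof and Rogalski's. What we add is the observation
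that, with the subquotient formula as the definition of the lift, the
intermediate results of the original proof are no longer needed. A closer
comparison is made in Section~\ref{sec:comparison}.

\section{Categorical background}
\label{sec:background}

All index sets are small. Subcategories are full and closed under isomorphism;
in particular, the image of a subcategory under a functor means its essential
image. Let $X$ be a Grothendieck category. Then $X$ has products, and the
subobjects of each object form a small set. The subcategory \emph{generated} by a
class of objects consists of the quotients of direct sums of members of the
class.

A \emph{subquotient} of $M$ is an object isomorphic to $B/A$ for some
$A \subseteq B \subseteq M$. We write $\sq{C}$ for the subcategory of all
subquotients of objects in a class $C$. A subquotient of a subquotient of $M$ is
a subquotient of $M$, so $\sq{C}$ is closed under subquotients. The canonical map
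$\bigoplus M_i \to \prod M_i$ is monic, being the filtered colimit of the
inclusions of the finite partial sums. Hence \emph{a subcategory is closed as
soon as it is closed under subquotients and products}.

A subcategory $Y$ is \emph{localizing} if it is closed under subquotients, direct
sums and extensions. An object is \emph{$Y$-torsionfree} if its only subobject in
$Y$ is $0$. We use the following basic facts about the quotient category
(\cite[Chapitre III]{Gab62}, \cite[Chapter 4]{Pop73}). The category $X/Y$ is
Grothendieck. The functor $\pi: X \to X/Y$ is exact, and $\pi M = 0$ precisely
when $M \in Y$. It has a right adjoint $\omega$, and the counit
$\pi\omega \to \operatorname{id}$ is an isomorphism. Like any right adjoint,
$\omega$ preserves monomorphisms and products.

The next lemma is also standard, and is all that we need to know about torsion.

\begin{lemma}
\label{lem:torsionfree}
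For $N \in X/Y$, every subobject of $\omega N$ is $Y$-torsionfree. Conversely,
every $Y$-torsionfree object $M$ embeds in $\omega\pi M$.
\end{lemma}

\begin{proof}
If $T \in Y$ then $\Hom(T, \omega N) \cong \Hom(\pi T, N) = 0$, which gives the
first claim. For the second, let $u: M \to \omega\pi M$ be the unit. Since the
counit is invertible, so is $\pi(u)$, by the triangle identity. Thus
$\pi(\ker u) = 0$, so $\ker u \in Y$ and $\ker u = 0$.
\end{proof}

\section{Closed subcategories and ideals in a set of generators}
\label{sec:generators}

In this section $X$ is a Grothendieck category with a small set $\{O_\alpha\}$ of
projective generators. We carry over the usual annihilator argument for modules
(see \cite[Section 3]{Bra13} for the commutative case). The description of the
ideal by the largest quotients of generators lying in the subcategory is also the
one used by Letzter \cite{Let05} and Rogalski. Section~\ref{sec:quotient} is
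independent of this one.

\begin{definition}
Given an ideal $J = \{J_\alpha\}$, let $V(J)$ consist of the objects $M$ such
that $f(J_\alpha) = 0$ for all $\alpha$ and all $f: O_\alpha \to M$.
\end{definition}

\begin{theorem}
\label{thm:ideals}
The subcategory $V(J)$ is generated by the objects $O_\alpha/J_\alpha$, and
$J \mapsto V(J)$ is a bijection from ideals to closed subcategories of $X$.
\end{theorem}

\begin{proof}
The condition defining $V(J)$ passes to subobjects and products, and it passes to
quotients because the $O_\alpha$ are projective. So $V(J)$ is closed. It contains
$O_\beta/J_\beta$, since a map $O_\alpha \to O_\beta/J_\beta$ lifts to $O_\beta$
and the lift carries $J_\alpha$ into $J_\beta$. If $M \in V(J)$, any epimorphism
$\bigoplus O_{\alpha_i} \to M$ factors through
$\bigoplus O_{\alpha_i}/J_{\alpha_i}$. Hence the objects $O_\alpha/J_\alpha$
generate $V(J)$. Also, $J_\alpha$ is the smallest $K \subseteq O_\alpha$ with
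$O_\alpha/K \in V(J)$, so $V(J)$ determines $J$.

Now let $Z$ be closed, and let $J_\alpha$ be the intersection of all
$K \subseteq O_\alpha$ with $O_\alpha/K \in Z$. Then $O_\alpha/J_\alpha$ embeds in
$\prod_K O_\alpha/K$ and so lies in $Z$. Every $f: O_\alpha \to M$ with $M \in Z$
kills $J_\alpha$, since $O_\alpha/\ker f \in Z$. Taking $M = O_\beta/J_\beta$
shows that $J$ is an ideal, and taking $M$ arbitrary shows that
$Z \subseteq V(J)$. As $Z$ contains the generators of $V(J)$, we get $Z = V(J)$.
\end{proof}

\section{Closed subcategories and quotient categories}
\label{sec:quotient}

We now prove Theorem~\ref{thm:main2}, with the subquotient formula included in
the statement.

\begin{theorem}
\label{thm:quotient}
Let $X$ be a Grothendieck category with exact products, and let $Y$ be a
localizing subcategory.
\begin{enumerate}
\item If $Z \subseteq X$ is closed and $Y$-essentially stable, then $\pi(Z)$ is
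closed in $X/Y$.
\item If $\mc{Z} \subseteq X/Y$ is closed, then $\sq{\omega(\mc{Z})}$ is
$Y$-closed, and it is the subcategory generated by the $Y$-torsionfree objects
$M$ with $\pi M \in \mc{Z}$.
\item The maps $Z \mapsto \pi(Z)$ and $\mc{Z} \mapsto \sq{\omega(\mc{Z})}$ are
inverse bijections between the $Y$-closed subcategories of $X$ and the closed
subcategories of $X/Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We show that $\pi(Z)$ contains every subquotient $B/A$ of every product
$P = \prod \pi M_i$ with $M_i \in Z$. Applying $\omega$ gives
\[
\omega A \subseteq \omega B \subseteq \omega P \cong \prod \omega\pi M_i \in Z.
\]
Hence $\omega B/\omega A \in Z$, and
$B/A \cong \pi(\omega B/\omega A) \in \pi(Z)$.

(2) Put $Z = \sq{\omega(\mc{Z})}$. Given
$A_i \subseteq B_i \subseteq \omega N_i$ with $N_i \in \mc{Z}$, exactness of
products shows that
\[
\prod (B_i/A_i) \cong \Bigl(\prod B_i\Bigr) \Big/ \Bigl(\prod A_i\Bigr)
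\quad \text{is a subquotient of} \quad
\prod \omega N_i \cong \omega\Bigl(\prod N_i\Bigr) \in \omega(\mc{Z}).
\]
So $Z$ is closed. The functor $\pi$ takes $\omega N$ to $N$, and subquotients of
$\omega N$ to subquotients of $N$. Therefore
\begin{equation}
\label{eq:image}
\pi(Z) = \mc{Z},
\end{equation}
and in particular $\omega\pi(Z) = \omega(\mc{Z}) \subseteq Z$. By
Lemma~\ref{lem:torsionfree} and \eqref{eq:image}, the subobjects of objects in
$\omega(\mc{Z})$ are exactly the $Y$-torsionfree $M$ with $\pi M \in \mc{Z}$. The
closed subcategory $Z$ consists of their quotients, so they generate it. Thus $Z$
is $Y$-closed.

(3) One composite is the identity by \eqref{eq:image}. For the other, let $Z$ be
$Y$-closed. Essential stability gives $\sq{\omega\pi(Z)} \subseteq Z$. By (1) and
(2), $\sq{\omega\pi(Z)}$ is a closed subcategory containing all $Y$-torsionfree
objects of $Z$. These generate $Z$, so $Z \subseteq \sq{\omega\pi(Z)}$.
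\end{proof}

\section{Examples and comparisons}
\label{sec:comparison}

Theorem~\ref{thm:quotient} applies to every category considered in
Section~\ref{sec:generators}. Indeed, a map from a projective generator lifts
along a product of epimorphisms one coordinate at a time, so such a product is an
epimorphism. Exactness of products entered the proof only in the display in part
(2). Examples in \cite[Section 5]{Rog24} show that it cannot be dropped there,
and that essential stability cannot be dropped from part (1).

\begin{example}
Take $X = \Mod \mathbb{Z}$ and let $Y$ consist of the torsion groups. Then $X/Y$
is the category of $\mathbb{Q}$-vector spaces and $\omega$ is the forgetful
functor. The closed subcategories of $X/Y$ are $0$ and $X/Y$. They lift to $0$
and $X$, since every abelian group is a quotient of a free group, which in turn
embeds in a $\mathbb{Q}$-vector space. Neither the direct image nor the inverse
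image would serve as a lift: $\omega(X/Y)$ is not closed under subquotients, and
$\pi^{-1}(0) = Y$ is not closed under products.
\end{example}

\begin{remark}
The weakly closed bijection \cite[Theorem 4.3]{Rog24} was not needed above, but
the same argument proves it. Drop the assumption on products, and read ``weakly
closed'' for ``closed'' throughout Theorem~\ref{thm:quotient}. Only the two
computations with products change. The left adjoint $\pi$ preserves direct sums,
so in (1) we take $P = \bigoplus \pi M_i \cong \pi(\bigoplus M_i)$, and again
$\omega P \in Z$. In (2), exactness of direct sums makes $\bigoplus (B_i/A_i)$ a
subquotient of $L = \bigoplus \omega N_i$. Since
$L \subseteq \omega(\prod N_i)$, Lemma~\ref{lem:torsionfree} shows that $L$ is
$Y$-torsionfree, and then that it embeds in
$\omega\pi L \cong \omega(\bigoplus N_i) \in \omega(\mc{Z})$.
\end{remark}

We finish by recording which steps of \cite{Rog24} have disappeared. There the
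lift of $\mc{Z}$ is built in two stages. One first forms $\pi^{-1}(\mc{Z})$, which
is the lift used by Kanda for weakly closed subcategories
\cite[Section 4]{Kan15}, and then passes to the subcategory generated by its
$Y$-torsionfree objects. As the example shows, the intermediate category need not
be closed. The original proof shows that each of the two stages preserves weak
closedness, and tracks essential stability through them
\cite[Proposition 4.2]{Rog24}. It then proves the weakly closed bijection.
Finally it handles products by covering each factor with a $Y$-torsionfree object
and embedding the covers into objects in the image of $\omega$
\cite[Theorem 4.4]{Rog24}. The category $\sq{\omega(\mc{Z})}$ requires none of
this preparation. Likewise, the original proof that $\pi(Z)$ is closed under
subquotients quotes a result on lifting subobjects of $\pi M$ to $M$
\cite[Proposition 4.10]{Kan15}. We lift them to $\omega\pi M$ by applying
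$\omega$, which treats subobjects, quotients and products in one step. For
Theorem~\ref{thm:main1}, the original proof goes through a classification of
weakly closed subcategories by systems of filters \cite[Section 3]{Rog24}.
Compactness is used for that classification, which our argument bypasses.

\end{document}
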